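\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\ISS}{\operatorname{ISS}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title{Uniqueness and sharp stability for the tropical iterated-sums signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the tropical iterated-sums signature determines every continuous path in a normed space up to time warping. No regularity is required and there is no tree-like ambiguity. This follows from a dimension-free inequality that bounds the Fr\'echet distance of two paths in terms of their truncated signatures. A time series with $N$ entries is determined at depth $N$, with H\"older exponent $1/2$. A path of finite $p$-variation is determined by data of depth $N$ and accuracy $\delta$ up to an error of order $N^{-1/p}+\delta^{1/(2p+1)}$. These bounds are optimal, the last one in dimension at least two. We also characterize the tropical shuffle characters that are signatures of continuous paths.
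\end{abstract}

\tableofcontents

\section{Introduction}

The use of iterated integrals as features of sequential data rests on a uniqueness theorem. They determine a path of bounded variation up to translation and tree-like equivalence \cite{HL}, and the same holds for weakly geometric rough paths \cite{BGLY}. They are not defined for a general continuous path, and they miss any excursion that retraces itself.

Diehl, Ebrahimi-Fard and Tapia \cite{DET} introduced iterated sums over semirings in order to capture features such as the extreme values of a time series. Over the max-plus semiring, with non-strict inequalities and exponents of both signs, their construction assigns to a real time series $z$ the numbers
\begin{equation}\label{eq:first}
T_z(w_1\cdots w_k)=\max_{j_1\le\dots\le j_k}\,(w_1z_{j_1}+\dots+w_kz_{j_k}),\qquad w_i\in\Z .
\end{equation}
(The min-plus convention of \cite[Section 4]{DET} differs only by signs.) These numbers are invariant under time warping, satisfy the Chen and shuffle identities, and can each be computed in linear time. They are used for classification in \cite{DK}. For vector-valued data, \cite[Section 6.1]{DET} proposes to form iterated sums in the semiring of polytopes, where one adds by taking the convex hull of the union and multiplies by taking the Minkowski sum.

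A maximum keeps one term and discards all others, so it is not clear how much of the data survives.
\begin{quote}
\emph{Do these features determine a path up to time warping? If so, which depth is needed, and how stable is the reconstruction?}
\end{quote}
We answer these questions for all continuous paths. Let $V$ be a real normed space and $x\colon[0,1]\to V$ continuous. For a word $w\in\Z^k$, of \emph{depth} $k$ and \emph{weight} $|w|=\sum|w_i|$, put
\begin{equation}\label{eq:iss}
\langle\ISS(x),w\rangle=\overline{\conv}\,\{w_1x(t_1)+\dots+w_kx(t_k): 0\le t_1\le\dots\le t_k\le1\}.
\end{equation}
We call $\ISS(x)$ the \emph{tropical signature} of $x$. A time series is identified with its linear interpolation. For a time series, \eqref{eq:iss} is the non-strict iterated sum in the semiring of polytopes. If $V=\R$, it is the interval $[-T_z(-w),T_z(w)]$.

\begin{example}
The series $z=(0,2,1,4)$ and $z'=(0,3,2,4)$ have the same minimum, maximum, variation and largest drop. The word $w=(3,-2)$ separates them, since $T_z(w)=4$ and $T_{z'}(w)=5$. Its unbalanced weights detect the height at which the drop occurs.
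\end{example}

We compare paths in the Fr\'echet distance $d_F$, which is the uniform distance after the best time warping. We compare signatures at depth $N$ by
\[
\Delta_N(x,y)=\sup_{w\in\Z^N\setminus\{0\}}\frac{d_H\big(\langle\ISS(x),w\rangle,\langle\ISS(y),w\rangle\big)}{|w|},
\]
where $d_H$ is the Hausdorff distance. It is immediate that $\Delta_N\le d_F$. Our main result is a converse.

\begin{theorem}\label{thm:main}
Let $x,y$ be continuous paths in a real normed space, and let $N\ge2$. For every time series $z$ with $N$ entries and variation $\sum\|z_{i+1}-z_i\|\le L$,
\begin{equation}\label{eq:main}
d_F(x,y)\le144\,d_F(x,z)+288\sqrt{NL\,\Delta_N(x,y)}+\Delta_N(x,y).
\end{equation}
In particular, $\ISS(x)=\ISS(y)$ if and only if $x$ and $y$ agree up to time warping.
\end{theorem}

Nothing is assumed about the complexity of $y$. Thus the signature of depth $N$ locates $x$, among all continuous paths, as precisely as the best polygon with $N$ vertices does, up to an absolute constant. A time series with $N$ entries is determined at depth $N$, and in general not at depth $N-1$ (Example~\ref{ex:depth}). Both the exponent $1/2$ and the factor $\sqrt N$ in \eqref{eq:main} are optimal (Example~\ref{ex:line}). For irregular paths we obtain the exact order of the worst-case error.

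\begin{theorem}\label{thm:pvar}
Let $\dim V\ge2$, $1\le p<\infty$, $N\ge2$ and $0\le\delta\le1$. Up to absolute constants,
\[
\sup\big\{d_F(x,y):\ \|x\|_{p\text{-}\mathrm{var}},\|y\|_{p\text{-}\mathrm{var}}\le1,\ \Delta_N(x,y)\le\delta\big\}\ \asymp\ N^{-1/p}+\delta^{1/(2p+1)} .
\]
The upper bound holds in every dimension and without the condition on $\|y\|_{p\text{-}\mathrm{var}}$.
\end{theorem}

Theorem~\ref{thm:main} also shows that the signature is a homeomorphism onto its image and that its coefficients are universal features. It shows that a factor can be cancelled in Chen's identity, which bears on a question in \cite[Section 6.1]{DET}. Finally, it yields a Cram\'er--Wold theorem for curves: if each linear projection of $x$ agrees with the same projection of $y$ up to its own warping, then one warping works for all projections.

The proof has two parts. For real paths, we show that close signatures force two paths to be close when each is run on its own clock, the truncated variation. For vector-valued paths, each projection has a different clock. A connectedness argument in the dual ball shows that, wherever the paths are far apart, all projections that notice this agree on which path is ahead. This produces a common warping.

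Section~\ref{sec:sig} contains the definitions and tools. Section~\ref{sec:real} treats real paths. Section~\ref{sec:vector} proves Theorem~\ref{thm:main} and its corollaries, and Section~\ref{sec:sharp} proves optimality. In Section~\ref{sec:range} we determine which tropical characters come from paths. Section~\ref{sec:concl} lists open questions. Appendix~\ref{app} proves the elementary facts on truncated variation that we use.

\medskip
\noindent\textbf{Related works}

For iterated integrals, see \cite{STT} for a recent proof of uniqueness and \cite{LX} for quantitative inversion of $C^1$ paths. Iterated sums over a field determine a finite time series up to warping and translation \cite{DET0,GHT}. Over cancellative semirings, \cite[Section 3.1]{DET} proves that the \emph{strict} iterated sums determine a finite series up to insertion of zeros. That proof uses words for which the sum has a single term. It does not apply to the warping-invariant sums \eqref{eq:first}, for which we know of no earlier uniqueness theorem.

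Polytopes spanned by scattered subwords also describe the identities of triangular tropical matrices \cite{DJK,JT}. Frosini and Landi \cite{FL} show that two-parameter persistent homology determines generic closed $C^1$ plane curves up to reparametrization, and they prove a qualitative stability result. Driemel and Krivo\v{s}ija \cite{DrK} study how a random projection to a line distorts the Fr\'echet distance.

We borrow three tools. Truncated variation and the associated approximation of least variation are due to {\L}ochowski \cite{Lo}; see also \cite{LM}, and \cite{DKS} for a similar simplification of time series. Lemma~\ref{lem:random} is a finite-dimensional instance of the duality used by Strassen \cite{St}. In Section~\ref{sec:vector} we work in the free-space diagram of Alt and Godau \cite{AG}.

\section{The tropical signature of a continuous path}\label{sec:sig}

Let $B^*$ be the closed unit ball of the dual $V^*$. A \textbf{path} is a continuous map $[0,1]\to V$; other compact intervals are rescaled. A \textbf{warping} is a continuous nondecreasing surjection of $[0,1]$. The \textbf{Fr\'echet distance} is
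\[
d_F(x,y)=\inf_{\alpha,\beta}\|x\circ\alpha-y\circ\beta\|_\infty ,
\]
with the infimum over warpings. It is a pseudometric, and it is complete if $V=\R^d$ \cite[Section 2]{AB}. The infimum is attained: normalize $\alpha(t)+\beta(t)=2t$ and use the Arzel\`a--Ascoli theorem. So $d_F(x,y)=0$ means that $x\circ\alpha=y\circ\beta$ for some warpings. We then say that $x$ and $y$ \textbf{agree up to time warping}.

We write $\Var$ for total variation, $\osc$ for the maximum minus the minimum, and $\|x\|_{p\text{-}\mathrm{var}}^p=\sup\sum\|x(t_{i+1})-x(t_i)\|^p$, with the supremum over partitions.

\begin{definition}
For a path $x$ and a word $a=a_1\cdots a_k$ with letters in $V^*$, put
\[
T_x(a)=\max_{t_1\le\dots\le t_k}\ \sum_{i=1}^k a_i(x(t_i)).
\]
The empty word has value $0$. For real paths the letters are real numbers.
\end{definition}

The support function of \eqref{eq:iss} at $\ell\in V^*$ is $T_{\ell x}(w)=T_x((w_1\ell)\cdots(w_k\ell))$. Hence $T_x$ determines $\ISS(x)$. The Hausdorff distance of bounded convex sets is the uniform distance of their support functions on $B^*$. By homogeneity and continuity in $w$, it follows that
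\begin{equation}\label{eq:slice}
\Delta_N(x,y)=\sup_{\ell\in B^*}\Delta_N(\ell x,\ell y),\qquad
\Delta_N(f,g)=\sup_{w\in\R^N\setminus\{0\}}\frac{|T_f(w)-T_g(w)|}{|w|}
\end{equation}
for real paths $f,g$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item $|T_x(a)-T_y(a)|\le d_F(x,y)\sum\|a_i\|$, and $\Delta_N\le\Delta_{N+1}\le d_F$.
\item $T_x(a)+T_x(b)$ is the maximum of $T_x(c)$ over all shuffles $c$ of $a$ and $b$.
\item For a time series, the maximum defining $T_x(a)$ is attained with all $t_i$ at vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
A warping does not change $T_x$, and neither does deleting a letter $0$. This gives (1). Part (2) is the shuffle identity of \cite[Section 4]{DET}: sort the union of two ordered tuples of times. For (3), fix the edge on which each $t_i$ lies. We then maximize an affine function on a product of simplices $\{0\le r_1\le\dots\le r_j\le1\}$, whose vertices have coordinates $0$ and $1$.
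\end{proof}

The next lemma explains what closeness of signatures means. Each subsequence of one path is close to an average of subsequences of the other. All random objects in this paper take finitely many values.

\begin{lemma}\label{lem:random}
Let $f,g$ be real paths with $\Delta_k(f,g)\le\delta$, and let $I\subset[0,1]$ have at most $k$ elements. There is a random nondecreasing map $S\colon I\to[0,1]$ such that
\[
|\E f(S(t))-g(t)|\le\delta\qquad(t\in I).
\]
\end{lemma}

\begin{proof}
We may assume $|I|=k$. Let $K$ be the convex hull of the compact set of vectors $(f(s_1),\dots,f(s_k))$ with $s_1\le\dots\le s_k$. The support function of $K+[-\delta,\delta]^k$ is $T_f(w)+\delta|w|\ge T_g(w)$. So this set contains $(g(t))_{t\in I}$.
\end{proof}

\begin{definition}
For a real path $f$ and $h>0$, the \textbf{truncated variation} is
\[
\TV^h_f[a,b]=\sup\sum_i\big(|f(b_i)-f(a_i)|-h\big),
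\]
over all finite, possibly empty, families $a\le a_1\le b_1\le a_2\le b_2\le\dots\le b$. The \textbf{clock} of $f$ is $\theta^h_f(s)=\TV^h_f[0,s]$.

An \textbf{$h$-excursion} of $f$ is an interval $[a,b]$ such that $f(a)=f(b)$, $\osc_{[a,b]}f=h$, and $|f(c)-f(a)|=h$ for some $c\in[a,b]$. For $s\le s'$ we call $f(s')-f(s)$ a \textbf{rise} and $f(s)-f(s')$ a \textbf{drop}.
\end{definition}

The following two lemmas are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:tv}
Write $\TV=\TV^h_f$.
\begin{enumerate}
\item $\theta^h_f(s)$ is finite, nondecreasing in $s$, and jointly continuous in $(f,s)$ for the uniform norm. Also $\theta^h_{-f}=\theta^h_f$.
\item $0\le\TV[a,c]-\TV[a,b]-\TV[b,c]\le h$ for $a\le b\le c$.
\item $|f(s)-f(s')|\le|\theta^h_f(s)-\theta^h_f(s')|+h$.
\item If all drops of $f$ in $[a,b]$ are at most $h$, then $\TV[a,b]\le f(b)-f(a)+h$.
\item In an interval that contains no $h$-excursion, either all drops or all rises are smaller than $h$.
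\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:red}
For every real path $f$ and $h>0$ there is a path $u$, called an \textbf{$h$-reduction} of $f$, with $\|u-f\|_\infty\le h$ and the following properties.
\begin{enumerate}
\item If $\osc f\le2h$, then $u$ is the constant $(\max f+\min f)/2$.
\item Otherwise there are \textbf{turning times} $s_1<\dots<s_m$, $m\ge2$, and alternating signs $\sigma_j$ with
\[
f(s_j)=u(s_j)+\sigma_jh\quad(j\le m),\qquad\sigma_j\big(u(s_j)-u(s_{j+1})\big)>0\quad(j<m).
\]
The path $u$ is monotone on each $[s_j,s_{j+1}]$, and constant on $[0,s_1]$ and on $[s_m,1]$.
\item In both cases, $\theta^{3h}_f\le\theta^h_u\le\theta^{3h}_f+2h$.
\end{enumerate}
\end{lemma}

\section{Real-valued paths}\label{sec:real}

In this section $N\ge2$. A real path is an \textbf{$N$-zigzag} if $[0,1]$ can be cut into at most $N-1$ intervals on which it is monotone.

\subsection{From depth $N$ to all depths}

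Once small oscillations are removed, closeness at depth $N$ implies closeness at every depth.

\begin{proposition}\label{prop:depth}
Let $f,g$ be real paths with $\Delta_N(f,g)\le\delta$. Let $q$ be a real time series with $N$ entries and $d_F(f,q)\le E$. Let $h>E+N\delta$, and let $u,v$ be $h$-reductions of $f,g$. Then:
\begin{enumerate}
\item $u$ and $v$ have at most $N$ turning times, and so are $N$-zigzags;
\item $\Delta_k(u,v)\le\delta$ for every $k$;
\item $\Var u$ and $\Var v$ are at most $\Var q+2N\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose alternating signs $\epsilon_1,\dots,\epsilon_N$ with $\epsilon_1(q_2-q_1)\ge0$. No tuple $a_1\le\dots\le a_N$ satisfies $\epsilon_j(q(a_j)-q(a_{j+1}))>0$ for all $j<N$. Indeed, such a tuple would give $N-1$ edges of $q$, in increasing order, with slopes of signs $-\epsilon_1,\dots,-\epsilon_{N-1}$. These would be all the edges, contrary to the choice of $\epsilon_1$.

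Consequently every ordered $N$-tuple has an index $j$ with $\epsilon_j(f(a_j)-f(a_{j+1}))\le2E$. Deleting $a_j$ and $a_{j+1}$ shows that $T_f(\epsilon_1\cdots\epsilon_N)\le T_f(\epsilon_1\cdots\epsilon_{N-2})+2E$. Therefore
\begin{equation}\label{eq:saturate}
T_g(\epsilon_1\cdots\epsilon_N)-T_g(\epsilon_1\cdots\epsilon_{N-2})\le2E+2N\delta<2h .
\end{equation}

Suppose that $v$ has more than $N$ turning times. Then $N$ consecutive ones, say $b_1<\dots<b_N$, satisfy $\epsilon_j(g(b_j)-g(b_{j+1}))>2h$ for all $j<N$. Let $a_1\le\dots\le a_{N-2}$ attain $T_g(\epsilon_1\cdots\epsilon_{N-2})$, and put $a_0=0$, $a_{N-1}=1$. Let $j\ge1$ be the least index with $b_{j+1}\le a_j$. Then $a_{j-1}\le b_j$, so $b_j,b_{j+1}$ can be inserted between $a_{j-1}$ and $a_j$. This increases the alternating sum by more than $2h$, contradicting \eqref{eq:saturate}. The same argument with $g=f$ applies to $u$.

(2) We prove $T_v(w)\le T_u(w)+\delta|w|$ for all $w$. The proof uses only (1) and $\Delta_N(f,g)\le\delta$, so the reverse inequality follows by symmetry.

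Suppose first that $v$ is constant. In both cases of Lemma~\ref{lem:red}, $u$ takes the value $(\max f+\min f)/2$. This is within $\delta$ of $v$ because $\Delta_1(f,g)\le\delta$, and the inequality follows.

Otherwise let $t_1<\dots<t_m$ be the turning times of $v$, with signs $\sigma_j$, and put $v_j=v(t_j)$. Since $m\le N$, Lemma~\ref{lem:random} applies to $f,g$ and these times. Let $\zeta\colon[1,m]\to\R$ be the time series with entries $\zeta(j)=\E u(S(t_j))$. Its subsequences of entries are averages of subsequences of $u$, so $T_\zeta\le T_u$ by Lemma~\ref{lem:basic}(3). Moreover
\begin{equation}\label{eq:overshoot}
\sigma_j\zeta(j)\ge\sigma_jg(t_j)-\delta-h=\sigma_jv_j-\delta .
\end{equation}
We find $a_1\le\dots\le a_m$ with $|\zeta(a_j)-v_j|\le\delta$. By \eqref{eq:overshoot}, $\sigma_1\zeta(1)\ge\sigma_1v_1-\delta$ and $\sigma_1\zeta(2)\le\sigma_1v_2+\delta<\sigma_1v_1+\delta$. The intermediate value theorem gives $a_1\in[1,2]$. Given $a_{j-1}\le j$, we have
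\[
\sigma_j\zeta(a_{j-1})\le\sigma_jv_{j-1}+\delta<\sigma_jv_j+\delta .
\]
Together with \eqref{eq:overshoot}, this gives $a_j\in[a_{j-1},j]$. As $v$ is a warping of the time series $(v_1,\dots,v_m)$, we conclude that $T_v(w)\le T_\zeta(w)+\delta|w|\le T_u(w)+\delta|w|$.

(3) If $u$ is not constant, then $\Var u=\sum_j(|f(s_{j+1})-f(s_j)|-2h)\le\Var q$, since $h\ge E$. If $v$ is not constant, the word $w=(\sigma_1,2\sigma_2,\dots,2\sigma_{m-1},\sigma_m)$ gives
\[
\Var v\le T_v(w)\le T_u(w)+2N\delta\le\Var u+2N\delta.\qedhere
\]
\end{proof}

\subsection{Synchronization by the clock}

The next proposition is the core of the proof.

\begin{proposition}\label{prop:sync}
Let $u,v$ be $N$-zigzags of variation at most $L$, where $L>0$, and assume $\Delta_k(u,v)\le\delta$ for all $k$. Let $h>0$ satisfy $\delta\le h$ and $NL\delta\le h^2$. Then $|\theta^h_u(1)-\theta^h_v(1)|\le h$, and
\[
|u(s)-v(t)|\le|\theta^h_u(s)-\theta^h_v(t)|+41h\qquad\text{for all }s,t\in[0,1].
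\]
\end{proposition}

\begin{remark}
Lemma~\ref{lem:random} expresses $v$ as an average of subsequences of $u$. Averaging can blur a path, and we must show that little blurring occurs when $u$ is also an average of subsequences of $v$. Step 2 does this with a convex functional for which the gap in Jensen's inequality measures displacement on the clock.
\end{remark}

\begin{proof}
We omit the superscript $h$ and write $\bar\theta_u(s)=\TV_u[s,1]$, and likewise for $v$. Put $\eta=2L\delta/h$, so that $\eta\le2h/N\le h$. The hypotheses are symmetric, so each statement below also holds with $u$ and $v$ exchanged.

\emph{Step 1: transfer of the clocks.} For each finite $I\subset[0,1]$ there is a random nondecreasing $S\colon I\to[0,1]$ such that, for $t\in I$,
\begin{equation}\label{eq:transfer}
|\E u(S(t))-v(t)|\le\delta,\quad
\E\theta_u(S(t))\ge\theta_v(t)-\eta,\quad
\E\bar\theta_u(S(t))\ge\bar\theta_v(t)-\eta .
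\end{equation}
To see this, note that only increments larger than $h$ contribute to a truncated variation. Hence each $\theta_v(t)$ and $\bar\theta_v(t)$ is attained by a family of at most $L/h$ intervals. Add the endpoints of all these families to $I$ and apply Lemma~\ref{lem:random}. If $([a_i,b_i])_i$ is the family for $\theta_v(t)$, then
\[
\E\theta_u(S(t))\ge\sum_i\big(\E|u(S(b_i))-u(S(a_i))|-h\big)\ge\theta_v(t)-2\delta L/h .
\]
The bound for $\bar\theta$ is proved in the same way. Taking $t=1$ and using symmetry, we get $|\theta_u(1)-\theta_v(1)|\le\eta\le h$.

Call a time $t$ of $v$ \textbf{anchored} if
\[
|u(s)-v(t)|\le|\theta_u(s)-\theta_v(t)|+25h\qquad\text{for all }s,
\]
and define anchored times of $u$ symmetrically. These form closed sets. A time $t$ is anchored whenever some $S$ as in \eqref{eq:transfer} satisfies
\begin{equation}\label{eq:moment}
\E|\theta_u(S(t))-\theta_v(t)|\le23h .
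\end{equation}
Indeed, Lemma~\ref{lem:tv}(3) gives $|u(s)-v(t)|\le\delta+h+\E|\theta_u(s)-\theta_u(S(t))|$.

Both endpoints are anchored. For $t=1$, the variable $\theta_u(1)-\theta_u(S(1))$ is nonnegative with mean at most $2\eta$, so the left side of \eqref{eq:moment} is at most $3\eta$. For $t=0$, we have $0\le\theta_u(S(0))\le\theta_u(1)-\bar\theta_u(S(0))$, and the last expression has mean at most $2\eta$.

\emph{Step 2: every $h$-excursion contains an anchored time.} Let $[a,b]$ be an $h$-excursion of $v$. Put $A=\theta_v(b)$, $B=\bar\theta_v(a)$ and $\kappa=h/(4L)$. For $f\in\{u,v\}$ define
\begin{align*}
\rho_f(t)&=\max\{0,\ \theta_f(t)-A,\ \bar\theta_f(t)-B\},\\
\Lambda_f&=\max_{m\ge1}\ \max_{t_1\le\dots\le t_m}\ \Big[\sum_{i=1}^{m-1}|f(t_{i+1})-f(t_i)|-\sum_{i=1}^m\Big(\frac h2-\kappa\rho_f(t_i)\Big)\Big].
\end{align*}
The same constants $A,B$ are used for both paths, and $\rho_v$ vanishes on $[a,b]$. Since $0\le\rho_f\le L$, each point costs between $h/4$ and $h/2$. So the maximum exists. The increments along a maximizing tuple are nonzero and alternate in sign, since otherwise deleting a point would improve it. A maximizing tuple therefore has at most $N$ points.

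Let $t_1<\dots<t_m$ attain $\Lambda_v$. One of these times, say $t$, lies in $[a,b]$. Otherwise we could insert $a,c,b$, where $|v(c)-v(a)|=h$. Because $v(a)=v(b)$, this would gain at least $2h$ at a cost of at most $3h/2$.

Apply Step 1 to $\{t_1,\dots,t_m\}$. By Jensen's inequality,
\[
\E|u(S(t_{i+1}))-u(S(t_i))|\ge|v(t_{i+1})-v(t_i)|-2\delta,\qquad
\E\rho_u(S(t_i))\ge\rho_v(t_i)-\eta .
\]
Use the tuple $(S(t_i))_i$ in $\Lambda_u$ and take expectations. We apply these bounds to all terms except $\rho_u(S(t))$, which we keep. Since $\rho_v(t)=0$ and $\kappa\eta=\delta/2$,
\[
\Lambda_u\ge\Lambda_v-\tfrac52N\delta+\kappa\,\E\rho_u(S(t)).
\]
The same estimate, applied to all terms of a maximizing tuple for $u$, gives $\Lambda_v\ge\Lambda_u-\frac52N\delta$. Adding the two inequalities,
\begin{equation}\label{eq:rho}
\E\rho_u(S(t))\le5N\delta/\kappa=20NL\delta/h\le20h .
\end{equation}

It remains to compare $\rho_u$ with the clock. As $\TV_v[a,b]=0$, Lemma~\ref{lem:tv}(2) gives $\theta_v(b)\le\theta_v(a)+h$ and $\theta_v(1)\ge\theta_v(a)+B$. So for every $s$,
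\begin{align*}
\theta_u(s)&\le A+\rho_u(s)\le\theta_v(t)+h+\rho_u(s),\\
\theta_u(s)&\ge\theta_u(1)-\bar\theta_u(s)-h\ge\theta_v(1)-B-\rho_u(s)-2h\ge\theta_v(t)-3h-\rho_u(s).
\end{align*}
With \eqref{eq:rho} this proves \eqref{eq:moment}, and $t$ is anchored.

\emph{Step 3: interpolation between anchored times.} For $c\ge0$, let $\hat u(c)$ be the value of $u$ at the first time when $\theta_u$ equals $\min\{c,\theta_u(1)\}$. Define $\hat v$ likewise. By Lemma~\ref{lem:tv}(3),
\begin{equation}\label{eq:hat}
|\hat u(c)-u(s)|\le|c-\theta_u(s)|+h\qquad\text{for all }c,s .
\end{equation}
Let $Z$ be the set of clock values of the anchored times of both paths. It is compact and contains $0$, $\theta_u(1)$ and $\theta_v(1)$. If $c=\theta_v(t)$ with $t$ anchored, then $c\le\theta_u(1)+h$, so $|\hat u(c)-v(t)|\le26h$. Hence $|\hat u-\hat v|\le27h$ on $Z$. This bound persists beyond $\max Z$, where both functions are constant.

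Let $(c_0,c_1)$ be a component of $[0,\max Z]\setminus Z$. We claim that on $[c_0,c_1]$ the function $\hat u$ is within $3h$ of an affine function. If $c_0\ge\theta_u(1)$, it is constant. Otherwise $c_1\le\theta_u(1)$, and the interval $(a,b)=\theta_u^{-1}((c_0,c_1))$ contains no anchored time of $u$. By Step 2 it contains no $h$-excursion. By Lemma~\ref{lem:tv}(5) and continuity, there is a sign $\sigma$ such that all drops of $\sigma u$ in $[a,b]$ are at most $h$. Parts (2)--(4) of that lemma now give
\[
\big|\sigma(u(s)-u(a))-(\theta_u(s)-c_0)\big|\le2h\qquad(a\le s\le b).
\]
Together with \eqref{eq:hat}, this proves the claim.

The claim also holds for $\hat v$. So on $[c_0,c_1]$ the difference $\hat u-\hat v$ is within $6h$ of an affine function, whose absolute value is at most $33h$ at both ends. Thus $|\hat u-\hat v|\le39h$ everywhere. Finally, with $c=\theta_v(t)$,
\[
|u(s)-v(t)|\le|u(s)-\hat u(c)|+39h+|\hat v(c)-v(t)|\le|\theta_u(s)-\theta_v(t)|+41h .\qedhere
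\]
\end{proof}

\section{From projections to paths}\label{sec:vector}

\subsection{Proof of Theorem~\ref{thm:main}}

Put $E=d_F(x,z)$ and $\delta=\Delta_N(x,y)$. Suppose first that $N\delta\ge L$. Every point of $y$ is within $\delta$ of the closed convex hull of $x$, whose diameter is at most $L+2E$. So $d_F(x,y)\le2E+L+\delta$. Since $L\le\sqrt{NL\delta}$, this implies \eqref{eq:main}.

Now let $N\delta<L$ and fix $h>E+2\sqrt{NL\delta}$. It suffices to show that $d_F(x,y)\le144h$.

\emph{Step 1: the projections.} We have $h>E+N\delta$ and $h^2\ge N(3L)\delta$. For $\ell\in B^*$, apply Proposition~\ref{prop:depth} to $\ell x,\ell y,\ell z$, using \eqref{eq:slice}. Then apply Proposition~\ref{prop:sync} to the two reductions, with $3L$ in place of $L$. Put
\[
\Theta_\ell(s,t)=\theta^{3h}_{\ell x}(s)-\theta^{3h}_{\ell y}(t).
\]
By Lemma~\ref{lem:red}, returning from the reductions to $\ell x,\ell y$ changes the difference of values by at most $2h$, and the difference of clocks by at most $2h$. Hence
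\begin{equation}\label{eq:proj}
|\ell(x(s)-y(t))|\le|\Theta_\ell(s,t)|+45h,\qquad|\Theta_\ell(1,1)|\le3h .
\end{equation}

\emph{Step 2: the projections agree on which path is ahead.} Put $\varepsilon=48h$ and
\[
\Omega=\{(s,t)\in[0,1]^2:\|x(s)-y(t)\|>3\varepsilon\}.
\]
Say that $\ell\in B^*$ \emph{sees} $(s,t)$ if $|\ell(x(s)-y(t))|>\varepsilon$. In that case $|\Theta_\ell(s,t)|>3h$ by \eqref{eq:proj}.

Fix $(s,t)\in\Omega$. The set $\{\ell\in B^*:\ell(x(s)-y(t))>\varepsilon\}$ is nonempty and convex. On it, $\ell\mapsto\Theta_\ell(s,t)$ is continuous and never zero. Also $\Theta_{-\ell}=\Theta_\ell$. So the sign of $\Theta_\ell(s,t)$ is the same for all $\ell$ that see $(s,t)$. This sign splits $\Omega$ into two sets $\Omega_+$ and $\Omega_-$, both open in the square.

Any two points of $\Omega$ are seen by a common functional. To see this, let $\xi,\xi'$ be the two difference vectors, and choose $\ell,\ell'\in B^*$ with $\ell\xi>3\varepsilon$ and $\ell'\xi'>3\varepsilon$. If neither functional sees both points, then $|\ell\xi'|\le\varepsilon$ and $|\ell'\xi|\le\varepsilon$, and $(\ell+\ell')/2$ sees both.

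Each $\Theta_\ell$ is nondecreasing in $s$ and nonincreasing in $t$. Using a common functional, we conclude that
\[
U=\bigcup_{(s,t)\in\Omega_+}[s,1]\times[0,t]\quad\text{is disjoint from }\Omega_- .
\]
We have $\Theta_\ell(0,t)\le0$ and $\Theta_\ell(s,1)\le3h$. So $\Omega_+$, and with it $U$, avoids the left and top sides of the square. Similarly, $\Omega_-$ avoids the bottom and right sides. The set $U$ is open in the square, because each point of $\Omega_+$ can be moved slightly up and to the left within $\Omega_+$.

\emph{Step 3: a common warping.} For $c\in[0,2]$, let $(\alpha(c),\beta(c))$ be the point of $[0,1]^2\setminus U$ on the line $s+t=c$ with the largest $s$. It exists because $[0,1]^2\setminus U$ is closed and contains the left and top sides. This point is not in $\Omega_+$, since $\Omega_+\subset U$. It is not in $\Omega_-$ either, since it lies on the bottom or right side or else is a limit of points of $U$.

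The complement of $U$ is stable under moving up or left. Let $c<c'$. From $(\alpha(c),\beta(c))$, move up and then right along the top side until the line $s+t=c'$ is reached. This shows $\alpha(c)\le\alpha(c')$. From $(\alpha(c'),\beta(c'))$, move left and then down the left side until the line $s+t=c$ is reached. This shows $\beta(c)\le\beta(c')$.

Since $\alpha(c)+\beta(c)=c$, both functions are continuous and map $[0,2]$ onto $[0,1]$. The curve $(\alpha,\beta)$ avoids $\Omega$, so $d_F(x,y)\le3\varepsilon=144h$. This proves \eqref{eq:main}.

If $\ISS(x)=\ISS(y)$, then $d_F(x,y)\le144\,d_F(x,z)$ for every time series $z$. Polygons approximate $x$ uniformly, so $d_F(x,y)=0$. The converse is Lemma~\ref{lem:basic}(1). \qed

\begin{remark}
The polygon of a time series does not record an entry that lies on the segment between its neighbours. In $\R^d$ such entries can be retained by lifting $z_i$ to $(z_i,\|z_i\|_2^2)$, since the lifted polygon meets the paraboloid only at its vertices. So the depth-$N$ signature of the lift determines a series with at most $N$ entries up to repetition of consecutive entries. This is the discrete time warping of \cite{DET0,DET}.
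\end{remark}

\subsection{Consequences}

\begin{corollary}[Cram\'er--Wold theorem for curves]
If $\ell x$ and $\ell y$ agree up to time warping for every $\ell\in V^*$, then so do $x$ and $y$. More generally, \eqref{eq:main} holds with $\sup_{\ell\in B^*}d_F(\ell x,\ell y)$ in place of $\Delta_N(x,y)$.
\end{corollary}

\begin{proof}
This supremum is at least $\Delta_N(x,y)$, by \eqref{eq:slice} and Lemma~\ref{lem:basic}(1).
\end{proof}

\begin{corollary}[Topology]
For paths $x_n,x$ we have $d_F(x_n,x)\to0$ if and only if $\langle\ISS(x_n),w\rangle\to\langle\ISS(x),w\rangle$ in Hausdorff distance for every word $w$.
\end{corollary}

\begin{proof}
Assume that the coefficients converge. The word $w=(1)$ shows that the paths are uniformly bounded. The coefficients, extended to $w\in\R^N$, are then homogeneous and uniformly Lipschitz in $w$. So $\Delta_N(x,x_n)\to0$ for each $N$. By \eqref{eq:main}, $\limsup d_F(x,x_n)\le144\,d_F(x,z)$ for every time series $z$, so the limit is $0$. The converse is Lemma~\ref{lem:basic}(1).
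\end{proof}

\begin{corollary}[Universality]
Let $\mathcal K$ be a $d_F$-compact set of paths. Every $d_F$-continuous real function on $\mathcal K$ is a uniform limit of functions
\[
x\mapsto\max_{i\le m}\big(c_i+T_x(a^i)\big)-\max_{j\le m'}\big(c'_j+T_x(b^j)\big),
\]
where $c_i,c'_j\in\R$ and $a^i,b^j$ are words with letters in $V^*$.
\end{corollary}

\begin{proof}
The functions $\max_i(c_i+T_x(a^i))$ are continuous. They are closed under maxima, under positive multiples, and, by the shuffle identity, under sums. Their differences therefore form a vector lattice. It contains the constants, and by Theorem~\ref{thm:main} it separates paths at positive distance. Apply the lattice form of the Stone--Weierstrass theorem.
\end{proof}

Write $\ISS_{s,t}(x)$ for the signature of $x|_{[s,t]}$. Chen's identity expresses $\ISS_{0,1}$ as the product of $\ISS_{0,s}$ and $\ISS_{s,1}$. Although the semiring has no subtraction, the product and one factor determine the other factor.

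\begin{corollary}[Cancellation in Chen's identity]
If $\ISS(x)=\ISS(y)$ and $\ISS_{0,s}(x)=\ISS_{0,t}(y)$, then $\ISS_{s,1}(x)=\ISS_{t,1}(y)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} there is $t'$ such that $x|_{[0,s]}$ and $x|_{[s,1]}$ agree with $y|_{[0,t']}$ and $y|_{[t',1]}$ up to warping. By the same theorem, $y|_{[0,t]}$ and $y|_{[0,t']}$ agree up to warping. So $\theta^h_{\ell y}(t)=\theta^h_{\ell y}(t')$ for all $\ell$ and $h$. By Lemma~\ref{lem:tv}(3), $y$ is constant between $t$ and $t'$.
\end{proof}

\section{Optimality}\label{sec:sharp}

\begin{example}[The depth]\label{ex:depth}
Let $z=(0,1,0,1,\dots)$ and $z'=(1,0,1,0,\dots)$ have $N+1$ entries. Every element of $\{0,1\}^N$ occurs in both as a subsequence with repetitions allowed. So $\Delta_N(z,z')=0$, while $d_F(z,z')=1$. Both series have $p$-variation $N^{1/p}$.
\end{example}

The other two examples use a slowly varying envelope. For an integer $n\ge2$, let $\chi(t)=\sin^2(\pi t/n)$ on $[0,n]$ and $\chi=0$ elsewhere. For $a\in[0,1)$, let $\xi_a$ equal $a$ with probability $1-a$, and $a-1$ with probability $a$. It has mean $0$ and variance $a(1-a)$. Since $\chi'$ is Lipschitz with constant $2\pi^2/n^2$,
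\begin{equation}\label{eq:taylor}
|\E\chi(t\pm\xi_a)-\chi(t)|\le\pi^2a(1-a)/n^2 .
\end{equation}

\begin{example}[The term $\sqrt{NL\Delta_N}$]\label{ex:line}
Let $n$ be even and $\lambda\ge4$. Define a real time series $z^a$ as follows. It starts at $-\lambda$. For each label $t\in(a+\Z)\cap(0,n)$, in increasing order, it has the two entries $\lambda t$ and $\lambda t-\chi(t)$. It ends at $\lambda(n+1)$. It has at most $N=2n+2$ entries and variation at most $L=3\lambda n$. Adding entries for the other labels in $(a+\Z)\cap[-1,n+1]$ changes the polygon only by a warping.

Take $a=2/\lambda$. In a subsequence of entries of $z^0$, shift all labels by $\xi_a$ and keep the two end entries fixed. The result is a random subsequence of $z^a$. Shifting by $-\xi_a$ works in the other direction. By \eqref{eq:taylor} and Lemma~\ref{lem:basic}(3),
\[
\Delta_k(z^0,z^a)\le2\pi^2/(\lambda n^2)\qquad\text{for all }k .
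\]
The series $z^0$ drops from $c+\frac12$ to $c-\frac12$, where $c=(\lambda n-1)/2$. The falling edges of $z^a$ lie in the intervals $[\lambda j+1,\lambda j+2]$, $j\in\Z$, so $z^a$ never crosses $c$ downwards. Since $NL\Delta_N\le18\pi^2$, we obtain
\[
d_F(z^0,z^a)\ge\tfrac12\ge\tfrac1{27}\sqrt{NL\,\Delta_N(z^0,z^a)} .
\]
Rescale to $L=1$ and let $\lambda\to\infty$. This shows that the exponent $1/2$ of $\Delta_N$ cannot be increased and that, with this exponent, the factor $\sqrt N$ has the right order.
\end{example}

\begin{example}[Two spirals]\label{ex:spiral}
In the Euclidean plane, let $x^\pm(t)=\chi(t)e^{\pm2\pi it}$ for $t\in[0,n]$. Both paths extend by $0$ to all of $\R$. For a unit functional $\ell$ there is $\varphi$ with $\ell x^\pm(t)=\chi(t)\cos2\pi(t\mp\varphi)$. If $a\equiv2\varphi\pmod1$, then
\[
\ell x^+(t+\xi_a)=\chi(t+\xi_a)\cos2\pi(t+\varphi).
\]
By \eqref{eq:taylor}, its expectation is within $\pi^2/(4n^2)$ of $\ell x^-(t)$. By symmetry, $\Delta_k(x^+,x^-)\le\pi^2/(4n^2)$ for all $k$.

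Now follow $x^+(s)$ and $x^-(t)$ along any pair of warpings. While $s$ crosses $[n/4,3n/4]$, where $\chi\ge\frac12$, the sum $s+t$ grows by at least $1$. At some such moment $s+t\in\frac12+\Z$, and then $|x^+(s)-x^-(t)|=\chi(s)+\chi(t)$. So $d_F(x^+,x^-)\ge\frac12$.

Both paths have variation at most $7n$ and diameter at most $2$. Their $p$-variation is therefore at most $7n^{1/p}$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:pvar}]
If $\delta>0$, choose an integer $n\ge2$ with
\[
\delta^{-p/(2p+1)}\le n\le2\delta^{-p/(2p+1)}.
\]
If $\delta=0$, put $n=\infty$.

For the upper bound, let $M=\min\{N,n\}$ and $r=(M-1)^{-1/p}$. Starting from time $0$, mark each first time at which $x$ is at distance $r$ from the last marked point. Since $\|x\|_{p\text{-}\mathrm{var}}\le1$, there are at most $M-1$ such steps. The marked points, padded by repetition, form a time series $z$ with $M$ entries. It satisfies $d_F(x,z)\le2r\le4M^{-1/p}$ and $\Var z\le M^{1-1/p}$. As $\Delta_M\le\delta$, Theorem~\ref{thm:main} gives
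\[
d_F(x,y)\le576\,M^{-1/p}+288\sqrt{M^{2-1/p}\delta}+\delta\le576\,N^{-1/p}+1153\,\delta^{1/(2p+1)} .
\]

For the lower bound, Example~\ref{ex:depth} scaled by $N^{-1/p}$ gives the first term. If $\delta>0$, scale Example~\ref{ex:spiral} by $n^{-1/p}/7$. Then $\Delta_N\le n^{-2-1/p}\le\delta$ and $d_F\ge\delta^{1/(2p+1)}/28$. Every two-dimensional normed space is $\sqrt2$-isomorphic to the Euclidean plane, so the example transfers to $V$ with a loss of at most $\sqrt2$.
\end{proof}

\section{Which characters are signatures?}\label{sec:range}

Let $V=\R^d$ and consider $T_x$ on words over the alphabet $\Z^d$. This is the coordinatewise max-plus signature with exponents of both signs, as in \cite{DK}. It determines $\ISS(x)$, and for $d=1$ the two are equivalent. We now describe all constraints on its coefficients. We write $[a+b]$ for the single letter $a+b$, and $mw$ for the word $w$ with every letter multiplied by $m$.

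\begin{theorem}\label{thm:range}
The map $x\mapsto T_x$ is a bijection from continuous paths in $\R^d$, up to time warping, onto the real functions $T$ on words over $\Z^d$ with the following properties.
\begin{enumerate}
\item $T(u)+T(v)$ is the maximum of $T$ over the shuffles of $u$ and $v$.
\item $T(u[a+b]v)\le T(uabv)$ for all letters $a,b$ and words $u,v$.
\item $T(mw)=mT(w)$ for all integers $m\ge1$.
\item For each standard basis vector $e$, the word $(e,-e,\dots,e,-e)$ of depth $2k$ has value $o(k)$ as $k\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Injectivity follows from Theorem~\ref{thm:main}. For $T=T_x$, property (1) is Lemma~\ref{lem:basic}(2), and (2) and (3) are clear. Property (4) holds because, for each $\varepsilon>0$, a continuous path has a bounded number of non-overlapping increments larger than $\varepsilon$.

Conversely, let $T$ satisfy (1)--(4). For words $u,v$ of depth $k$, with letterwise sum $u+v$,
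\[
T(u+v)\le T(u_1v_1\cdots u_kv_k)\le T(u)+T(v).
\]
By (3), $T$ extends to a sublinear function on $\mathbb Q^{dk}$. This function is Lipschitz, so it extends further to the support function of a nonempty compact convex set $K_k\subset(\R^d)^k$. We regard points of $K_k$ as time series. Property (1) says that
\[
K_k\times K_l=\conv\bigcup_{I}\{(z_I,z_{I^c}):z\in K_{k+l}\},
\]
where $I$ runs over the $k$-element subsets of $\{1,\dots,k+l\}$. In particular, $\bigcup_kK_k$ is closed under taking nonempty subsequences. By (2) it is closed under repeating an entry. So $T_z\le T$ for each $z\in\bigcup_kK_k$, by Lemma~\ref{lem:basic}(3).

If $z\in K_k$ and $z'\in K_l$ are extreme points, then $(z,z')$ is extreme in $K_k\times K_l$. It therefore belongs to one of the sets in the union and is extreme there. Thus some shuffle of $z$ and $z'$ is an extreme point of $K_{k+l}$.

Enumerate a countable set of extreme points that is dense in the extreme points of every $K_k$, and shuffle its members in one at a time. We obtain extreme points $z^1,z^2,\dots$ such that $z^n$ contains the first $n$ members as subsequences. A linear functional attains its maximum on $K_k$ at an extreme point, so $T_{z^n}(w)\to T(w)$ for every $w$.

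It remains to find a convergent subsequence; this step follows the compactness criterion of \cite{AB}. All $z^n$ take values in the compact set $K_1$. Fix $\varepsilon>0$ and a coordinate, and mark the successive times at which that coordinate of $z^n$ has moved by $\varepsilon$. If $k$ of these moves go down, the word in (4) has value at least $k\varepsilon$. So the number of downward moves is bounded independently of $n$. The same follows for upward moves, since $K_1$ is bounded.

Using the marks of all coordinates, each $z^n$ lies within $O(\varepsilon)$ of a time series in $K_1$ with a bounded number of entries. Hence $(z^n)$ is totally bounded for $d_F$. By completeness a subsequence converges to a path $x$, and $T_x=T$ by Lemma~\ref{lem:basic}(1).
\end{proof}

\section{Conclusion}\label{sec:concl}

The tropical signature is a complete invariant of continuous paths under time warping. Inequality \eqref{eq:main} quantifies the effect of truncation and of noise, with constants independent of the dimension, and Section~\ref{sec:sharp} shows that the resulting rates are attained. Theorem~\ref{thm:range} identifies the space of unparametrized paths in $\R^d$ with an explicit set of tropical shuffle characters.

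\subsection{Open questions}

\begin{itemize}
\item The spirals of Example~\ref{ex:spiral} need two dimensions, and they use a different shift for each projection. For $V=\R$, and for the larger family $T_x$, our upper bounds remain valid. Example~\ref{ex:line} with $\lambda=4$ shows that the exponent $1/3$ is still optimal for $p=1$.
\begin{quote}\emph{What is the optimal noise exponent in these two settings when $p>1$?}\end{quote}

\item By \eqref{eq:main}, any path with the correct signature of depth $N$ is a good reconstruction. We have not given an efficient way to find one.
\begin{quote}\emph{Can such a reconstruction be computed from polynomially many adaptively chosen coefficients?}\end{quote}
\end{itemize}

\appendix
\section{Truncated variation and reductions}\label{app}

Most of the facts below are known in some form \cite{Lo,LM}. We prove the versions used above.

\begin{proof}[Proof of Lemma~\ref{lem:tv}]
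(1) By uniform continuity, there is a bound $K$ on the number of non-overlapping increments of $f$ larger than $h/2$. If $\|g-f\|_\infty\le h/4$, only families of at most $K$ intervals matter for $f$ and for $g$. So their truncated variations are finite and differ by at most $2K\|g-f\|_\infty$. The clock $\theta^h_f(s)$ is the truncated variation of $f$ stopped at $s$, and the stopped path depends continuously on $(f,s)$. The other assertions are clear.

(2) Families can be concatenated, and splitting one interval at $b$ costs at most $h$.

(3) For $s\le s'$, part (2) gives $|f(s')-f(s)|-h\le\TV[s,s']\le\theta^h_f(s')-\theta^h_f(s)$.

(4) Only rising intervals contribute. If there are $m$ of them, each of the $m+1$ complementary increments is at least $-h$. So the sum is at most $f(b)-f(a)+(m+1)h-mh$.

(5) Suppose that $f(b)-f(a)\ge h$ and $f(c)-f(d)\ge h$, with $a<b$ and $c<d$. Replacing $f$ by $-f$ if necessary, assume $a\le c$. If $b\le d$ or $f(a)\le f(d)$, the maximum on $[a,d]$ exceeds both end values by at least $h$. Otherwise the minimum on $[c,b]$ lies at least $h$ below both end values. From this extremum, go left and right until $f$ has first changed by $h$. The resulting interval is an $h$-excursion.
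\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:red}]
If $\osc f\le2h$, take the stated constant; both clocks in (3) vanish. Otherwise maximize
\[
\sum_{j=1}^{m-1}\big(|f(s_{j+1})-f(s_j)|-2h\big)
\]
over all $m$ and $s_1\le\dots\le s_m$. Only boundedly many increments exceed $h$, so the sum tends to $-\infty$ uniformly as $m\to\infty$. The maximum therefore exists, and it is positive. Take a maximizer with the least $m$.

The increments are nonzero and alternate in sign, since otherwise deleting a point gains $2h$. Each exceeds $2h$ in absolute value. Indeed, a first or last increment of size at most $2h$ could be omitted, and an interior one could be removed by deleting both its endpoints, without decreasing the sum. Put $\sigma_j=1$ at the peaks and $\sigma_j=-1$ at the valleys of the sequence $(f(s_j))$.

On a rising interval $[s_j,s_{j+1}]$, the function $f$ stays between its end values, or we could move an endpoint and gain. Its drops there are at most $2h$, or we could insert two points and gain. Hence
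\[
u(s)=\max\Big\{f(s_j)+h,\ \max_{[s_j,s]}f-h\Big\}
\]
is nondecreasing, within $h$ of $f$, and has the required end values. Falling intervals are treated symmetrically. On $[0,s_1]$, maximality gives $0\le\sigma_1(f(s_1)-f)\le2h$, so $u$ can be taken constant there. The same holds on $[s_m,1]$. This proves (2).

The first inequality in (3) follows from $\|u-f\|_\infty\le h$. For the second, we may assume $s>s_1$. Consider a family for $\theta^h_u(s)$. By Lemma~\ref{lem:basic}(3), we may assume that all endpoints are turning times or equal to $s$. Discard the intervals with increment at most $h$ in absolute value. If a rising interval starts at a peak, move its start to the next valley. If it ends at a valley, move its end to the previous peak. Treat falling intervals symmetrically. These moves shrink the intervals and increase the sum.

On each interval the absolute increment of $f$ now exceeds that of $u$ by $2h$. The only possible exception is an interval ending at $s$, where it is at least that of $u$. Hence $\theta^h_u(s)\le\theta^{3h}_f(s)+2h$.
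\end{proof}

\end{document}
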